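\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Wave breaking and soliton resolution]
{Wave breaking and soliton resolution for the Camassa-Holm equation with quadratic and cubic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider, on the real line, the integrable equation that combines the cubic nonlinearity of the modified Camassa-Holm equation, the quadratic nonlinearity of the Camassa-Holm equation and linear dispersion, with coefficients $k_1\neq0$, $k_2$ and $\gamma$. For $k_1\gamma\le0$ and $(k_2,\gamma)\neq(0,0)$ the wave-breaking problem is solved completely. A solution in $H^s$, $s>5/2$, is global if and only if its initial momentum lies everywhere between the two roots of $k_1m^2+k_2m+\gamma/2$. No sign, size or further decay condition is imposed. For $\gamma=0$ the long-time behavior is determined as well. Every nonzero global solution resolves, without radiation, into an infinite train of explicit $C^1$ solitary waves with piecewise constant momentum. The blow-up proof rests on a monotonicity formula for Dirichlet eigenvalues of the Lax operator along characteristics.
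\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem on the real line for the equation
\begin{equation}\label{eq}
m_t+k_1\big((u^2-u_x^2)m\big)_x+k_2(2mu_x+um_x)+\gamma u_x=0,\qquad m=u-u_{xx},
\end{equation}
where $k_1$, $k_2$ and $\gamma$ are real constants. Eq.~\eqref{eq} goes back to Fokas \cite{fok} and Fuchssteiner \cite{fuc}. It has a Lax pair and peaked solitons \cite{xql}, whose stability was studied in \cite{lloq}. For $k_1=0$ it is the Camassa-Holm (CH) equation \cite{ch}, and for $k_2=0$ it is the modified CH equation \cite{or,qia}.

For the CH equation it is known exactly which waves break. After the work of Constantin and Escher \cite{ce}, McKean \cite{mck} proved for $k_2=1$, $\gamma=0$ that blow-up occurs if and only if the initial momentum $m_0$ has a positive value to the left of a negative one. Luo, Ye and Yin \cite{lyy1} recently removed the assumption $m_0\in L^1$, and Liu, Luo and Yin \cite{lly} treated $\gamma\ne0$ in the same generality. Characterizations of this type have also been obtained for the Degasperis-Procesi equation \cite{lyy2} and the Novikov equation \cite{nov}.

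The cubic term changes the picture. Gui, Liu, Olver and Qu \cite{gloq} found that solutions of the modified CH equation can break although $m_0\ge0$; see also \cite{clqz,gl}. The competition between the two nonlinearities was examined by Qu, Fu and Liu \cite{qfl} for the periodic $\mu$-version of \eqref{eq}. For \eqref{eq} itself, a blow-up scenario was given by Liu, Qiao and Yin \cite{lqy}, and blow-up data were constructed by Chen, Guo, Liu and Qu \cite{cglq}. The conditions in \cite{cglq,qfl} come from Riccati-type inequalities along a characteristic and are only sufficient. To our knowledge, no counterpart of McKean's theorem has been available when both nonlinearities are present.

The first aim of this paper is to provide one. Assume that
\begin{equation}\label{par}
k_1\neq0,\qquad k_1\gamma\le0,\qquad (k_2,\gamma)\neq(0,0).
\end{equation}
This includes every dispersionless equation with $k_1k_2\ne0$, whatever the signs of $k_1$ and $k_2$. The polynomial
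\[
Q(m)=k_1m^2+k_2m+\tfrac12\gamma
\]
then has two distinct roots $m_-\le0\le m_+$. It is proved in Theorem \ref{thm-break} that for every $u_0\in H^s(\R)$, $s>5/2$,
\begin{equation}\label{crit}
\text{the solution is global}\quad\Longleftrightarrow\quad m_-\le m_0(x)\le m_+\ \text{ for all }x\in\R .
\end{equation}
Thus only the range of $m_0$ matters. An arbitrarily small excursion from $[m_-,m_+]$, wherever it is located, makes $u_{xx}$ blow up in finite time.

The second aim is to describe all global solutions when $\gamma=0$. Decaying solutions of the dispersionless CH equation split into peakons, as shown by Eckhardt and Teschl \cite{et}. Although \eqref{eq} has peakons too, they never emerge from a global strong solution. Their place is taken by solitary waves whose momentum equals $-k_2/k_1$ on an interval and vanishes elsewhere. We call them \emph{plateau waves}. Theorem \ref{thm-res} shows that every nonzero global solution decomposes in $H^1$ into infinitely many plateau waves, which carry all of its energy. If $m_0\in L^1$, the phases converge and the momentum itself decomposes in $L^1$.

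Sufficiency in \eqref{crit} is elementary. For necessity no point of steep slope is at hand, and we argue as follows. The Lax operator is written as a string with a mass distribution of indefinite sign. An excursion of $m_0$ from $[m_-,m_+]$ produces Dirichlet eigenvalues of the ``wrong'' sign on the part of the string to the left of a fluid particle. These eigenvalues are bounded and nondecreasing in time. As long as the wave has not broken, the mass of the wrong sign cannot concentrate. This forces the eigenvalues to increase at a definite rate on a set of particles of definite measure, and that cannot go on forever.

The link between peakon equations and strings is due to Beals, Sattinger and Szmigielski \cite{bss}; see \cite{cs} for the modified CH equation. The motion of Dirichlet eigenvalues is a classical tool in the periodic CH theory \cite{cm}. Their use for \eqref{eq} in the way just described appears to be new.

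The paper is organized as follows. Section 2 recalls the local theory and reduces \eqref{eq} to a normal form. Section 3 contains the conservative properties of the flow and the Lax pair. The criterion \eqref{crit} is proved in Section 4, and the resolution into plateau waves in Section 5.

\section{Preliminaries}

All function spaces are over $\R$, and $\|u\|_{H^1}^2=\int(u^2+u_x^2)\,dx$. The letter $C$ denotes positive constants that do not depend on time or position. Eq.~\eqref{eq} is the transport equation
\begin{equation}\label{transport}
m_t+\big(k_1(u^2-u_x^2)+k_2u\big)m_x+2u_xQ(m)=0 .
\end{equation}
We use the following standard facts.

\begin{lemma}\cite{cglq,fglq,lqy}\label{lem-local}
Let $u_0\in H^s$, $s>5/2$. Then \eqref{eq} has a unique maximal solution $u\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$ with $u(0)=u_0$, and $\|u(t)\|_{H^1}$ is constant. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|m(t)\|_{L^\infty}=\infty$.
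\end{lemma}

Existence and uniqueness for $\gamma=0$ is \cite[Theorem 3.1]{lqy}. The term $\gamma u_x$ is a bounded linear function of $m$ in every Sobolev space and does not affect the proof. The last assertion follows from the transport estimate
\[
\|m(t)\|_{H^{s-2}}\le C\|m_0\|_{H^{s-2}}\exp\Big(C\int_0^t(1+\|m\|_{L^\infty})^2\,dt'\Big);
\]
compare \cite{gloq} and \cite[Theorem 6.1]{qfl}.

Assume \eqref{par}. Put $d=m_+-m_-$ and $\kappa=-k_1d^2$, and write
\begin{equation}\label{scale}
u(t,x)=m_-+d\,v\big(|\kappa|t,\ \operatorname{sgn}(\kappa)(x+\tfrac12\gamma t)\big).
\end{equation}
Since $2k_1m_-+k_2=-k_1d$ and $Q(m_-)=0$, the velocity in \eqref{transport} equals $\kappa(v-v^2+v_x^2)-\gamma/2$. Renaming $v$ as $u$, we arrive at the \emph{normal form}
\begin{equation}\label{nf}
m_t+Vm_x+2u_xm(1-m)=0,\qquad V=u-u^2+u_x^2,\qquad m=u-u_{xx},
\end{equation}
where now
\[
u(t)-b\in H^s,\qquad b=-m_-/d\in[0,1],
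\]
and $\|u(t)-b\|_{H^1}$ is conserved. The interval $[m_-,m_+]$ has become $[0,1]$. Eq.~\eqref{nf} is invariant under
\begin{equation}\label{sym}
(u,m,b)\longmapsto(1-u,\,1-m,\,1-b).
\end{equation}

We shall work with the functions
\begin{equation}\label{AB}
A=u-u_x=\int_{-\infty}^xe^{y-x}m\,dy,\qquad B=u+u_x=\int_x^\infty e^{x-y}m\,dy .
\end{equation}
They satisfy
\begin{equation}\label{ABid}
A_x=m-A,\quad B_x=B-m,\quad V=u-AB,\quad V-u_x=A(1-B).
\end{equation}

\section{Conservative properties and integrability}

In this section $u$ is a maximal solution of \eqref{nf}. The velocity $V$ and its derivative $V_x=(1-2m)u_x$ are continuous, and they are bounded on compact time intervals. Hence the trajectory equation
\[
q_t=V(t,q),\qquad q(0,\xi)=\xi,
\]
defines a $C^1$ family of diffeomorphisms of $\R$, with $q_\xi>0$ for $t<T^*$. By \eqref{nf},
\begin{equation}\label{cont}
m_t+(Vm)_x=-u_xm,\qquad (1-m)_t+\big(V(1-m)\big)_x=u_x(1-m).
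\end{equation}
We solve these linear continuity equations along the flow. With $\theta(t,\xi)=\int_0^tu_x(t',q(t',\xi))\,dt'$, this gives
\begin{equation}\label{lag}
m(t,q)\,q_\xi=m_0e^{-\theta},\qquad \big(1-m(t,q)\big)q_\xi=(1-m_0)e^{\theta}.
\end{equation}
In particular, the signs of $m$ and $1-m$ and the quantity $m(1-m)q_\xi^2$ are preserved along trajectories.

\begin{lemma}\label{lem-bound}
There is $K\ge1$ such that $|A|,\,|1-B|\le\sqrt K$ on $[0,T^*)\times\R$.
\end{lemma}

\begin{proof}
It suffices to bound $A$ and $B$, and by \eqref{sym} we may suppose $b<1$. Then $\{m_0>1\}$ is a bounded set, and \eqref{lag} yields
\[
\int(m-1)_+\,dx\le\int_{\{m>1\}}\sqrt{m(m-1)}\,dx=\int_{\{m_0>1\}}\sqrt{m_0(m_0-1)}\,d\xi<\infty .
\]
By \eqref{AB}, $A$ and $B$ are bounded from above. Their sum $2u$ is bounded by conservation of energy, so they are also bounded from below.
\end{proof}

Next we introduce the string variables
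\[
\sigma(t,\xi)=e^{q}A(t,q),\qquad \tau(t,\xi)=e^{-q}\big(1-B(t,q)\big).
\]
From \eqref{ABid} and \eqref{lag},
\begin{equation}\label{stx}
\sigma_\xi=e^qm\,q_\xi=e^{q-\theta}m_0,\qquad \tau_\xi=e^{-q}(m-1)q_\xi=e^{\theta-q}(m_0-1).
\end{equation}
Since $(q-\theta)_t=V-u_x=\sigma\tau$, it follows that
\begin{equation}\label{st}
\partial_t\sigma_\xi=\sigma\tau\,\sigma_\xi,\qquad \partial_t\tau_\xi=-\sigma\tau\,\tau_\xi,\qquad \sigma_\xi\tau_\xi=m_0(m_0-1).
\end{equation}

For $z\neq0$, a direct computation shows that the first two equations in \eqref{st} are the compatibility conditions of
\[
\binom fg_{\!\xi}=\begin{pmatrix}0&\sigma_\xi\\ z\tau_\xi&0\end{pmatrix}\binom fg,\qquad
\binom fg_{\!t}=\begin{pmatrix}\frac1{4z}+\frac{\sigma\tau}2&-\frac{\sigma}{2z}\\[2pt] \frac\tau2&-\frac1{4z}-\frac{\sigma\tau}2\end{pmatrix}\binom fg .
\]
The first matrix is $C^1$ in $t$ and the second is $C^1$ in $\xi$. Therefore every solution of the first system at one time extends to a joint $C^1$ solution; no derivative of $m$ is needed. In terms of $\Psi(t,q)=(e^{-q/2}f,\,e^{q/2}g)^{\top}$ the Lax pair reads
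\begin{align}
\Psi_x&=U\Psi,& U&=\begin{pmatrix}-\frac12&m\\[2pt]-z(1-m)&\frac12\end{pmatrix},\label{laxx}\\
\Psi_t+V\Psi_x&=W\Psi,& W&=\begin{pmatrix}\frac1{4z}-\frac{u_x}2&-\frac A{2z}\\[2pt]\frac{1-B}2&-\frac1{4z}+\frac{u_x}2\end{pmatrix}.\label{laxt}
\end{align}

\begin{remark}
For the CH equation, $\sigma=e^q$ and $\tau=e^{-q}(u+u_x)$ also obey the first two equations in \eqref{st}. This is a Miura-type correspondence, of the kind studied in \cite{fuc,kloq}. It does not reduce \eqref{crit} to McKean's theorem. The new space variable $\log\sigma$ is not monotone if $m_0$ changes sign. Moreover, data with $m_0\ge1$ correspond to CH momenta of one sign, which never break.
\end{remark}

\section{Wave-breaking mechanism}

Our first main result is the following.

\begin{theorem}\label{thm-break}
Assume \eqref{par}. Let $u_0\in H^s$, $s>5/2$, and let $T^*$ be the maximal existence time of the corresponding solution of \eqref{eq}. Then $T^*=\infty$ if and only if
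\[
m_-\le m_0(x)\le m_+\qquad\text{for all }x\in\R .
\]
If this condition fails, then $u$ and $u_x$ stay bounded on $[0,T^*)\times\R$, while $\limsup_{t\uparrow T^*}\|u_{xx}(t)\|_{L^\infty}=\infty$.
\end{theorem}

We work with the normal form \eqref{nf}. The main task is to exclude the following situation:
\begin{equation}\label{H}
T^*=\infty,\qquad m_0\ge0\ \text{ on }(-\infty,\xi_*],\qquad m_0(\xi_*)>1\quad\text{for some }\xi_*\in\R .
\end{equation}
Until the end of Lemma \ref{lem-flux} we assume \eqref{H} and consider only labels $\xi\le\xi_*$. Put
\[
\rho(\xi)=\sqrt{m_0(\xi)\,(m_0(\xi)-1)_+}.
\]
Since $b\in[0,1]$, we have $\rho(\xi)\to0$ as $\xi\to-\infty$. By \eqref{stx} and $q_\xi>0$,
\[
\sigma^2\tau_\xi=A^2e^q(m-1)q_\xi\le A^2\sigma_\xi .
\]
This inequality is the way in which the absence of breaking enters the proof. Together with Lemma \ref{lem-bound} and \eqref{st}, it gives
\begin{equation}\label{basic}
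\sigma_\xi\ge0,\qquad |\sigma\tau|\le K,\qquad \sigma^2\tau_\xi\le K\sigma_\xi,\qquad \sigma(\tau_\xi)_+\le\sqrt K\rho .
\end{equation}
Moreover $\sigma(t,-\infty)=0$, so integrating \eqref{st} in $\xi$ yields
\begin{equation}\label{growth}
|\sigma_t|\le K\sigma,\qquad 0\le\sigma(t,\xi)\le\sqrt K\,e^{\xi+Kt}.
\end{equation}

We now set up a Dirichlet problem whose left end recedes faster than the particles. Let
\[
a(t)=\tfrac12\sigma(0,\xi_*)\,e^{-3Kt}>0 .
\]
If $\sigma(t,\xi)>a(t)$, let $\cH(t,\xi)$ be the space $H_0^1(a(t),\sigma(t,\xi))$ with the norm $\|F\|=\|F'\|_{L^2}$. Its elements are extended by zero. Define the quadratic form
\begin{equation}\label{form}
\cE_t[F]=\int_{-\infty}^{\xi_*}F(\sigma)^2\tau_\xi\,d\eta=-2\int_{-\infty}^{\xi_*}F(\sigma)F'(\sigma)\,\tau\,\sigma_\xi\,d\eta,
\end{equation}
where the integrands are evaluated at $(t,\eta)$. By \eqref{basic} and Hardy's inequality,
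\begin{equation}\label{4K}
|\cE_t[F]|\le2K\int_0^\infty|F(y)F'(y)|\,\frac{dy}y\le4K\|F\|^2 .
\end{equation}
Since $\cH(t,\xi)$ embeds compactly into the continuous functions, $\cE_t$ is the form of a compact self-adjoint operator. Let $\nu_1(t,\xi)\ge\nu_2(t,\xi)\ge\cdots$ be its positive eigenvalues. We put $\nu_j(t,\xi)=0$ if there are fewer than $j$ of them, or if $\sigma(t,\xi)\le a(t)$.

Choose a label $\alpha$ with $\sigma(t,\alpha)=a(t)$, and integrate by parts in the weak eigenvalue equation. One finds that $F$ is an eigenfunction with eigenvalue $\nu\neq0$ exactly when $f=F(\sigma)$ is the first component of a nontrivial solution of
\begin{equation}\label{dir}
f_\xi=\sigma_\xi\,g,\qquad \nu g_\xi=-\tau_\xi f\quad\text{on }[\alpha,\xi],\qquad f(\alpha)=f(\xi)=0 .
\end{equation}
Here $g=F'(\sigma)$ almost everywhere with respect to $\sigma_\xi\,d\eta$. If $\|F\|=1$, then
\begin{equation}\label{norm}
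\int_\alpha^\xi g^2\sigma_\xi\,d\eta=1,\qquad \int_\alpha^\xi f^2\tau_\xi\,d\eta=\nu .
\end{equation}
For $\nu_j(t,\xi)>0$ we denote these normalized functions by $F_j,f_j,g_j$, and set
\[
\Theta_j(t,\xi)=\sigma(t,\xi)\,g_j(\xi)^2 .
\]

\begin{lemma}\label{lem-mono}
Each $\nu_j(t,\xi)$ is nondecreasing in $\xi$, and continuous and nondecreasing in $t$. Where $\nu_j>0$, its right derivative in $t$ exists and satisfies
\begin{equation}\label{mono}
\partial_t^+\nu_j\ge\tfrac12\nu_j^2\,\Theta_j .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity in $\xi$ follows from the max-min principle. For continuity in $t$, put $\ell=(\sigma(t,\xi)-a(t))_+$. Write the unit vectors of $\cH(t,\xi)$ as $F(y)=\sqrt\ell\,F_0((y-a(t))/\ell)$, with $F_0$ a unit vector of $H^1_0(0,1)$, and let $F=0$ if $\ell=0$. The functions $F_0$ are uniformly bounded and uniformly H\"older continuous. By \eqref{growth}, the first integral in \eqref{form} extends over a set of labels that is bounded locally uniformly in $t$. So $\cE_t[F]$ is continuous in $t$, uniformly in $F_0$, and the max-min principle applies again.

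Now fix $(t_0,\xi)$ with $\nu=\nu_j(t_0,\xi)>0$. Let $\alpha,f,g$ be as in \eqref{dir} and \eqref{norm} at time $t_0$, and note that $g(\alpha)\ne0$. Put $h(t)=\sigma(t,\alpha)-a(t)$. By \eqref{growth},
\begin{equation}\label{gap}
h(t_0)=0,\qquad h'(t_0)\ge2Ka(t_0).
\end{equation}
Let $t$ be slightly larger than $t_0$, and mark quantities at time $t$ by a tilde. Then $\tilde\alpha<\alpha$, and $\tilde\alpha$ stays bounded as $t\downarrow t_0$. Let $(\tilde f,\tilde g)$ solve \eqref{dir} for $\tilde\nu=\nu_j(t,\xi)$, normalized this time by $\tilde g(\tilde\alpha)=g(\alpha)$. On $[\tilde\alpha,\alpha]$ we have $\int\tilde\sigma_\xi=h(t)$ and $\int|\tilde\tau_\xi|=O(1)$. Hence
\[
\tilde g(\alpha)=g(\alpha)+O(h),\qquad \tilde f(\alpha)=g(\alpha)h+O(h^2),
\]
and $(\tilde f,\tilde g)\to(f,g)$ uniformly on $[\alpha,\xi]$ as $t\downarrow t_0$. Integrating $(\tilde fg-f\tilde g)_\xi$ over $[\alpha,\xi]$ gives
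\[
-\tilde f(\alpha)g(\alpha)=\int_\alpha^\xi\Big[(\tilde\sigma_\xi-\sigma_\xi)g\tilde g+\Big(\frac{\tilde\tau_\xi}{\tilde\nu}-\frac{\tau_\xi}\nu\Big)f\tilde f\Big]d\eta .
\]
Divide by $t-t_0$ and let $t\downarrow t_0$. In view of \eqref{st} and \eqref{norm}, the right derivative of $\nu_j$ exists and
\[
\frac{\partial_t^+\nu_j}{\nu}=h'(t_0)g(\alpha)^2+\int_\alpha^\xi\sigma\tau\Big(\sigma_\xi g^2-\frac{\tau_\xi f^2}{\nu}\Big)d\eta .
\]
By \eqref{dir}, the integrand is an exact derivative:
\[
\sigma\tau\Big(\sigma_\xi g^2-\frac{\tau_\xi f^2}{\nu}\Big)=\Big(\sigma\tau fg+\frac\nu2\sigma g^2-\frac12\tau f^2-\frac\nu2fg\Big)_\xi .
\]
Therefore
\[
\frac{\partial_t^+\nu_j}{\nu}=\Big(h'(t_0)-\frac\nu2a(t_0)\Big)g(\alpha)^2+\frac\nu2\,\Theta_j .
\]
The first term is nonnegative by \eqref{4K} and \eqref{gap}, which proves \eqref{mono}. Where $\nu_j=0$, its lower right Dini derivative is trivially nonnegative. Being continuous, $\nu_j$ is thus nondecreasing in $t$.
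\end{proof}

\begin{lemma}\label{lem-count}
We have $\sum_j\nu_j(t,\xi)^2\le C$ for all $t\ge0$ and $\xi\le\xi_*$.
\end{lemma}

\begin{proof}
Suppose first that $b<1$, so that $\rho$ has bounded support. Since $F_j(y)=\int_0^yF_j'$, Bessel's inequality gives $\sum_jF_j(y)^2\le y$. By \eqref{basic},
\[
\sum_j\nu_j=\sum_j\cE_t[F_j]\le\int_{-\infty}^{\xi_*}\sigma(\tau_\xi)_+\,d\eta\le\sqrt K\int_{-\infty}^{\xi_*}\rho\,d\eta<\infty .
\]

Now let $b=1$. Outside a countable set of values $y=\sigma$, we may regard $\tau$ as a function of $y$. By \eqref{form}, $\nu_j=-2\langle \mathcal SF_j',F_j'\rangle_{L^2}$, where $\mathcal S$ is the operator on $L^2(0,\sigma(t,\xi_*))$ with kernel $\tau(y)\mathbf 1_{\{y'<y\}}$. Put $\beta=1-B$. Taking the Hilbert-Schmidt norm of $\mathcal S$, we get
\[
\sum_j\nu_j^2\le4\int_{-\infty}^{\xi_*}\sigma\tau^2\sigma_\xi\,d\eta=4\int_{-\infty}^{q(t,\xi_*)}A\beta^2m\,dx\le4\sqrt K\int_{-\infty}^{q(t,\xi_*)}\beta^2m\,dx .
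\]
Here $\beta^2m=\beta^2-\beta^3+\frac13(\beta^3)_x$. The last integral is therefore bounded, because $|\beta|\le\sqrt K$ and $\|\beta\|_{L^2}=\|u-1\|_{H^1}$ is conserved.
\end{proof}

The next lemma shows that the right-hand side of \eqref{mono} cannot be small for all particles at once.

\begin{lemma}\label{lem-flux}
Let $\nu_0>0$. There are $\varepsilon,\delta>0$, depending only on $\nu_0$ and $K$, with the following property. If $\nu_1(t,\xi_*)\ge\nu_0$, then there is an interval $Z_t\subset(-\infty,\xi_*]$ such that
\[
\int_{Z_t}\rho\,d\xi\ge\delta,\qquad\text{and}\qquad\sum_{j:\ \nu_j(t,\xi)>\varepsilon}\Theta_j(t,\xi)\ge\delta\quad\text{for all }\xi\in Z_t .
\]
\end{lemma}

\begin{proof}
The time $t$ is fixed and omitted from the notation. The proof has three steps.

\smallskip
\noindent{\bf Step 1.} We localize the first eigenfunction. Choose $\chi\in C_c^\infty(1,4)$ such that the functions $\chi_k(y)=\chi(2^{-k}y)$, $k\in\mathbb Z$, satisfy $\sum_k\chi_k^2=1$ on $(0,\infty)$. For $F\in\cH(t,\xi_*)$ we have $\sum_k\cE[\chi_kF]=\cE[F]$, and Hardy's inequality gives $\sum_k\|\chi_kF\|^2\le C\|F\|^2$. Applying this to the first eigenfunction, we find $r>0$ and a new function $F\in\cH(t,\xi_*)$ with
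\[
\|F\|=1,\qquad \operatorname{supp}F\subset[r,4r],\qquad \cE[F]\ge4\delta_1,
\]
where $\delta_1>0$ depends only on $\nu_0$. Note that $\delta_1\le K$ by \eqref{4K}, and that $F(y)^2\le y$.

\smallskip
\noindent{\bf Step 2.} We cut off the right part of $F$. Let $\Gamma(\xi)=\int_{-\infty}^\xi F(\sigma)^2\tau_\xi\,d\eta$. By \eqref{basic},
\begin{equation}\label{Gamma}
\Gamma_\xi\le K\sigma_\xi/r,\qquad \Gamma_\xi\le\sqrt K\rho .
\end{equation}
Choose $\xi_1<\xi_*$ with $\Gamma(\xi_1)=2\delta_1$, and let $r_1=\sigma(\xi_1)$. Since $0<\Gamma(\xi_1)<\Gamma(\xi_*)$, we have $\max\{a,r\}<r_1<4r$. Define
\[
Z=\{\xi\in[\xi_1,\xi_*]:\ \sigma(\xi)\le4r\}.
\]
The function $\Gamma$ is constant to the right of $Z$, so
\[
2\delta_1\le\Gamma(\xi_*)-\Gamma(\xi_1)\le\sqrt K\int_Z\rho\,d\xi .
\]

Put $r_0=\delta_1r/K\le r$ and $\zeta(y)=\min\{1,(r_1-y)_+/r_0\}$. If $\xi\le\xi_1$ and $\sigma(\xi)\ge r_1-r_0$, then $\Gamma(\xi)\ge\delta_1$ by \eqref{Gamma}. Over these labels $\zeta(\sigma)^2$ decreases from $1$ to $0$. Hence
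\[
\cE[\zeta F]=-\int_{-\infty}^{\xi_1}\Gamma\,\big(\zeta(\sigma)^2\big)_\xi\,d\eta\ge\delta_1,\qquad \|\zeta F\|\le1+2\sqrt{K/\delta_1}.
\]
Thus $G=\zeta F/\|\zeta F\|$ is supported in $[r,r_1]$ and satisfies $\cE[G]\ge2\varepsilon$, where $\varepsilon>0$ depends only on $\nu_0$ and $K$.

\smallskip
\noindent{\bf Step 3.} Let $\xi\in Z$ and $\sigma_0=\sigma(\xi)$. Then $G\in\cH(t,\xi)$, and $G$ is supported in $[\sigma_0/4,\sigma_0]$. The spectral theorem in $\cH(t,\xi)$ and \eqref{4K} give
\begin{equation}\label{expand}
2\varepsilon\le\cE[G]\le\varepsilon+4K\sum_{\nu_j>\varepsilon}\langle G,F_j\rangle^2 .
\end{equation}
Let $I=\{\eta\in[\alpha,\xi]:\sigma(\eta)\ge\sigma_0/4\}$. By \eqref{basic}, $\int_I(\tau_\xi)_+\le3K/\sigma_0$ and $|\int_I\tau_\xi|\le5K/\sigma_0$. Consequently
\[
\sigma_0^{-1}\int_I\sigma_\xi\,d\eta\le1,\qquad \sigma_0\int_I|\tau_\xi|\,d\eta\le11K .
\]
Apply Gronwall's inequality to the pair $(f_j/\sigma_0,\,g_j)$ in \eqref{dir}, starting from the right end, where $f_j=0$. For $\nu_j>\varepsilon$ it gives $|g_j|\le e^{1+11K/\varepsilon}|g_j(\xi)|$ on $I$. Therefore
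\[
\langle G,F_j\rangle^2\le\int_Ig_j^2\sigma_\xi\,d\eta\le e^{2+22K/\varepsilon}\,\Theta_j .
\]
Inserting this into \eqref{expand} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-break}]
If $0\le m_0\le1$, then $0\le m\le1$ by \eqref{lag}, and $T^*=\infty$ by Lemma \ref{lem-local}.

Next we show that \eqref{H} is impossible. Under \eqref{H}, both $\sigma_\xi(0,\cdot)$ and $\tau_\xi(0,\cdot)$ are positive near $\xi_*$. Testing $\cE_0$ with a function supported close to $\sigma(0,\xi_*)$ shows that $\nu_0:=\nu_1(0,\xi_*)>0$. By Lemma \ref{lem-mono}, $\nu_1(t,\xi_*)\ge\nu_0$ for all $t$. Take $\varepsilon$, $\delta$ and $Z_t$ from Lemma \ref{lem-flux}. By Lemma \ref{lem-count}, there is $N$ such that $\nu_{N+1}\le\varepsilon$ everywhere. Put
\[
S(t,\xi)=\sum_{j=1}^N\nu_j(t,\xi)\in[0,4KN].
\]
This function is monotone in $\xi$, and continuous and nondecreasing in $t$. Its lower right Dini derivative $D_+S$ in $t$ is therefore measurable and nonnegative. By Lemmas \ref{lem-mono} and \ref{lem-flux}, $D_+S(t,\xi)\ge\frac12\varepsilon^2\delta$ for $\xi\in Z_t$. Hence, for every $T>0$,
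\[
\tfrac12\varepsilon^2\delta^2\,T\le\int_0^T\!\!\int_{-\infty}^{\xi_*}D_+S\;\rho\,d\xi\,dt\le\int_{-\infty}^{\xi_*}S(T,\xi)\rho(\xi)\,d\xi .
\]
On the other hand, $S(T,\xi)=0$ unless $\sigma(T,\xi)>a(T)$, and by \eqref{growth} this requires $\xi\ge-4KT-C$. Since $\rho(-\infty)=0$, we obtain
\[
\tfrac12\varepsilon^2\delta^2\,T\le4KN\int_{-4KT-C}^{\xi_*}\rho\,d\xi=o(T)\qquad\text{as }T\to\infty,
\]
a contradiction.

Finally, suppose that $T^*=\infty$ and that $m_0$ takes a value outside $[0,1]$. By \eqref{sym} we may assume $b>0$, so that $m_0>0$ near $-\infty$. If $m_0\ge0$ everywhere, then \eqref{H} holds. Otherwise $\xi_0=\inf\{m_0<0\}$ is finite and $m_0(\xi_0)=0$. If $m_0>1$ somewhere to the left of $\xi_0$, then \eqref{H} holds again. If not, choose $\xi_*$ slightly larger than $\xi_0$ with $m_0(\xi_*)<0$. Then $m_0\le1$ on $(-\infty,\xi_*]$, so \eqref{H} holds for the solution $1-u$. Each case is impossible, which proves the criterion. The last assertion of the theorem follows from Lemmas \ref{lem-local} and \ref{lem-bound}.
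\end{proof}

\begin{cor}\label{cor}
Let $u_0\in H^s$, $s>5/2$.

{\rm(i)} If $\gamma=0$ and $k_1k_2\ne0$, the solution of \eqref{eq} is global if and only if $0\le-k_1m_0/k_2\le1$ on $\R$. In particular, if $k_1k_2>0$, then every nonzero solution with $m_0\ge0$ blows up in finite time.

{\rm(ii)} For the modified CH equation $(k_1=1,\ k_2=0)$ with $\gamma<0$, the solution is global if and only if $\|m_0\|_{L^\infty}\le\sqrt{-\gamma/2}$.
\end{cor}

\begin{remark}
The restriction $k_1\gamma\le0$ cannot be dropped. If $k_1\gamma>0$, then $0$ does not lie between real roots of $Q$, so no decaying datum satisfies the condition in \eqref{crit}. Yet there are global solutions, such as the smooth solitons in \cite{mat}. This range and the case $k_2=\gamma=0$, in which the two roots merge, are not treated here.
\end{remark}

\section{Plateau waves and resolution of global solutions}

In this section $\gamma=0$ and $k_1k_2\neq0$. Put $m_*=-k_2/k_1$, and note that $\kappa=-k_2^2/k_1$. For $L>0$, let $\mathbf 1_L$ be the indicator function of $[-L/2,L/2]$, and define
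\[
\varphi_L(x)=\begin{cases}1-e^{-L/2}\cosh x,&|x|\le L/2,\\ \sinh(L/2)\,e^{-|x|},&|x|\ge L/2,\end{cases}\qquad c(L)=\frac\kappa2\big(1-e^{-L}\big).
\]
Then $\varphi_L\in C^{1}$, $\varphi_L-\varphi_L''=\mathbf 1_L$ and
\begin{equation}\label{energyL}
\|\varphi_L\|_{H^1}^2=L-1+e^{-L}.
\end{equation}
By \eqref{scale} and \eqref{sym}, the substitution $u=m_*v(|\kappa|t,\operatorname{sgn}(\kappa)x)$ leads to \eqref{nf} with $b=0$. In all proofs we may therefore take $m_*=\kappa=1$.

The \emph{plateau wave} $m_*\varphi_L(x-c(L)t)$ solves \eqref{eq} in the sense of distributions. Indeed, at both ends of the plateau $u=|u_x|=c(L)$, so that $V=c(L)$ there. Inside the plateau $V_x=-u_x$. These two facts give \eqref{cont}. For small $L$ the wave resembles a CH peakon. Its curvature has jumps, like that of the weak kinks in \cite{xql}.

\begin{theorem}\label{thm-res}
Let $\gamma=0$ and $k_1k_2\ne0$. Let $u$ be a nonzero global solution of \eqref{eq} with $u_0\in H^s$, $s>5/2$. Then there are numbers $L_1>L_2>\cdots>0$ and functions $x_j(t)=c(L_j)t+O(t^{2/3})$ such that the following hold as $t\to\infty$.

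{\rm(i)} For every $j$, $m(t,\cdot+x_j(t))\to m_*\mathbf 1_{L_j}$ in $L^1_{\rm loc}$.

{\rm(ii)} We have $\|u_0\|_{H^1}^2=m_*^2\sum_{j\ge1}\|\varphi_{L_j}\|_{H^1}^2$, and for every $N$,
\[
\Big\|u(t)-m_*\sum_{j=1}^N\varphi_{L_j}(\cdot-x_j(t))\Big\|_{H^1}^2\longrightarrow m_*^2\sum_{j>N}\|\varphi_{L_j}\|_{H^1}^2 .
\]

{\rm(iii)} If in addition $m_0\in L^1$, then $\int m_0\,dx=m_*\sum_jL_j$, the limits $y_j=\lim\,(x_j(t)-c(L_j)t)$ exist, and
\[
\Big\|m(t)-m_*\sum_{j=1}^\infty\mathbf 1_{L_j}\big(\cdot-c(L_j)t-y_j\big)\Big\|_{L^1}\longrightarrow0 .
\]
\end{theorem}

By Theorem \ref{thm-break}, the normalized solution satisfies $0\le m\le1$. It follows from \eqref{AB} and \eqref{ABid} that
\begin{equation}\label{small}
0\le A,B\le\min\{1,2u\},\qquad |u_x|\le u\le1,\qquad 0\le V\le u .
\end{equation}
Since $m=u-u_{xx}$ and $\|u\|_{L^2}$ is bounded, every interval $I$ satisfies
\begin{equation}\label{mass}
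\int_I(u+m)\,dx\le C\big(1+|I|^{1/2}\big).
\end{equation}

The lengths $L_j$ will be read off from the operator $\cT=\cT(t)$ on $L^2$ given by
\[
(\cT\phi)(x)=\sqrt{1-m(x)}\int_{-\infty}^xe^{(y-x)/2}\sqrt{m(y)}\,\phi(y)\,dy .
\]
It is compact, because $m(x)\to0$ as $|x|\to\infty$. It has infinite rank, because it is injective on the functions supported in an interval where $0<m<1$. Let $w_1\ge w_2\ge\cdots$ be the positive eigenvalues of $\cT^*\cT$.

\begin{lemma}\label{lem-spec}
Fix $t\ge0$. A number $w>0$ is an eigenvalue of $\cT^*\cT$ if and only if \eqref{laxx} with $z=1/w$ has a nonzero bounded solution. Such a solution is $O(e^{-|x|/4})$, and the eigenvalue is simple. Furthermore,
\begin{equation}\label{trace}
\prod_j(1-w_j)e^{w_j}=e^{-\|u\|_{H^1}^2},\qquad \sum_jw_j+\|u\|_{H^1}^2=\int m\,dx\in(0,\infty].
\end{equation}
\end{lemma}

\begin{proof}
A bounded function $\Psi$ solves \eqref{laxx} if and only if
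\begin{equation}\label{inteq}
\Psi_1=\int_{-\infty}^xe^{(y-x)/2}m\Psi_2\,dy,\qquad \Psi_2=z\int_x^\infty e^{(x-y)/2}(1-m)\Psi_1\,dy .
\end{equation}
In that case $|\Psi_2|\le z\,e^{-|\cdot|/2}*(m|\Psi_2|)$. Since $zm\le\frac1{16}$ outside a compact set,
\[
|\Psi_2|\le O(e^{-|x|/2})+\tfrac1{16}\,e^{-|\cdot|/2}*|\Psi_2| .
\]
The last operator has norm at most $\frac12$ on $L^\infty$ and on $e^{-|x|/4}L^\infty$. Iteration gives $\Psi=O(e^{-|x|/4})$. If $\Psi\ne0$, then $\phi=\sqrt m\,\Psi_2$ is an eigenfunction by \eqref{inteq}.

Conversely, let $\phi$ be an eigenfunction with $\|\phi\|_{L^2}=1$. Define $\Psi$ by \eqref{inteq}, with $\sqrt m\,\phi$ in place of $m\Psi_2$. Then
\begin{equation}\label{eig}
\phi=\sqrt m\,\Psi_2,\quad \cT\phi=\sqrt{1-m}\,\Psi_1,\quad \|\Psi_1\|_{L^\infty}\le1,\quad \|\Psi_2\|_{L^\infty}\le2z\|\Psi_1\|_{L^\infty},
\end{equation}
so $\Psi$ is a nonzero bounded solution. Since $U$ is traceless, two decaying solutions have Wronskian zero. This proves simplicity.

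Next, $\int mA=\int mu=\|u\|_{H^1}^2$, $\int A=\int m$ and $\operatorname{tr}\cT^*\cT=\int(1-m)A$. These give the second identity in \eqref{trace}.

For the first identity, suppose for the moment that $m$ is a measurable function with compact support and values in $[0,1]$. Let $P(x)=\int_x^\infty e^{-y}(1-m)\,dy$. The kernel of $\cT^*\cT$ is
\begin{equation}\label{kernel}
\sqrt{m(x)m(y)}\;e^{(x+y)/2}P(\max\{x,y\}).
\end{equation}
For $x_1<\dots<x_n$ and $x_{n+1}=\infty$, the determinant of $\big(P(\max\{x_i,x_k\})\big)_{i,k\le n}$ is $\prod_i(P(x_i)-P(x_{i+1}))$. Hence the Fredholm series is
\[
\det(1-\cT^*\cT)=\sum_{n\ge0}(-1)^n\int_{x_1<y_1<\dots<x_n<y_n}\prod_{i=1}^ne^{x_i-y_i}m(x_i)\big(1-m(y_i)\big)\,dx_i\,dy_i .
\]
This is the Picard series for $g(+\infty)$, where
\[
f_x=e^xmg,\qquad g_x=-e^{-x}(1-m)f,\qquad (f,g)(-\infty)=(0,1).
\]
Now $(g-e^{-x}f)_x=-m\,(g-e^{-x}f)$, and $f$ is constant near $+\infty$. So $\det(1-\cT^*\cT)=e^{-\int m}$. Multiplying by $e^{\operatorname{tr}\cT^*\cT}$ gives the first identity.

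In general, apply this to $m\mathbf 1_{[-R,R]}$ and let $R\to\infty$. The kernels \eqref{kernel} are dominated by $\sqrt{m(x)m(y)}\,e^{-|x-y|/2}$, whose square has integral $2\|u\|_{H^1}^2$. They therefore converge in the Hilbert-Schmidt norm. The product in \eqref{trace} is the regularized determinant $\det_2(1-\cT^*\cT)$, which is continuous in this norm \cite[Chapter 9]{sim}. The right-hand sides converge by monotone convergence.
\end{proof}

Let $\Psi^j(t,\cdot)$ be the solution for $w_j$ normalized as in \eqref{eig}, and let $r_j(t)$ be a point where $|\Psi^j_1(t,\cdot)|$ is maximal.

\begin{lemma}\label{lem-prop}
The eigenvalues $w_j$ do not depend on $t$. With $c_j=w_j/2$, there are constants $C_j$ such that
\begin{equation}\label{loc}
|\Psi^j(t,x)|\le\exp\Big(C_j(1+t)^{2/3}-\tfrac14|x-c_jt|\Big),\qquad |r_j(t)-c_jt|\le C_j(1+t)^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z>0$ and $c=1/(2z)$. Let $\Psi$ be a nonzero joint solution of \eqref{laxx} and \eqref{laxt}; it vanishes nowhere. We have $\Psi_t+c\Psi_x=(W+cU-VU)\Psi$, where
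\[
W+cU=\begin{pmatrix}-\frac12u_x&c(m-A)\\[2pt]\frac12(m-B)&\frac12u_x\end{pmatrix}.
\]
By \eqref{small}, the function $\omega=\log|\Psi|$ satisfies
\begin{equation}\label{line}
|\omega_t+c\,\omega_x|\le C(u+m),\qquad |\omega_x|\le C .
\end{equation}
Integrate the first inequality along the lines of speed $c$ that start in $[x,x+\ell]$, $\ell\ge1$, and average over these lines. Using the second inequality and \eqref{mass}, we find
\[
|\omega(t,x+ct)-\omega(0,x)|\le C\big(\ell+t\,\ell^{-1/2}\big).
\]
With $\ell=(1+t)^{2/3}$, the right-hand side is at most $C(1+t)^{2/3}$, uniformly in $x$. Thus $\Psi(t)$ is bounded if and only if $\Psi(0)$ is, and the spectrum is constant by Lemma \ref{lem-spec}.

If $z=1/w_j$ and $\Psi(0)=\Psi^j(0)$, the decay of $\Psi(0)$ also gives
\[
\frac{|\Psi(t,x)|}{\|\Psi(t)\|_{L^\infty}}\le\exp\Big(C(1+t)^{2/3}-\tfrac14|x-c_jt|\Big).
\]
Since $\Psi^j(t)$ is a multiple of $\Psi(t)$, both estimates in \eqref{loc} now follow from \eqref{eig}.
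\end{proof}

\begin{lemma}\label{lem-profile}
For every $j$ we have $w_j<1$. With $L_j=-\log(1-w_j)$,
\[
m(t,\cdot+r_j(t))\longrightarrow\mathbf 1_{[-L_j,0]}\quad\text{in }L^1_{\rm loc}\quad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
Let $t_n\to\infty$, and translate all functions at time $t_n$ by $r_j(t_n)$. By \eqref{eig} and \eqref{laxx}, the functions $\Psi^j/\Psi_1^j(0)$ are then uniformly bounded and uniformly Lipschitz. Along a subsequence,
\[
m\overset{*}{\rightharpoonup}p\ \text{ in }L^\infty,\qquad \Psi^j/\Psi^j_1(0)\to\Phi\ \text{ locally uniformly},\qquad \Psi_1^j(0)^2\to\lambda .
\]
Here $0\le p\le1$, and $\int_Ip\le C(1+|I|^{1/2})$ by \eqref{mass}. The function $\Phi$ is a bounded solution of \eqref{laxx} with $m=p$ and $z=1/w_j$, and $\max|\Phi_1|=\Phi_1(0)=1$. For $p=0$ there is no such solution, so $p\ne0$.

Let $h_1,h_2\in C_c(\R)$. The singular value decomposition of $\cT$ and \eqref{eig} give
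\begin{multline*}
\iint_{y<x}e^{(y-x)/2}\big((1-m)h_1\big)(x)\,(mh_2)(y)\,dy\,dx\\
=\sum_k\int(1-m)h_1\Psi_1^k\,dx\int mh_2\Psi_2^k\,dy .
\end{multline*}
The terms with $k>N$ contribute at most $\sqrt{w_{N+1}}\,\|h_1\|_{L^2}\|h_2\|_{L^2}$ in total. Each term with $k\neq j$ tends to zero by \eqref{loc}, because $c_k\neq c_j$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\big(1-p(x)\big)\,p(y)\,\Big[e^{(y-x)/2}\mathbf 1_{\{y<x\}}-\lambda\Phi_1(x)\Phi_2(y)\Big]=0\quad\text{a.e.}
\]
By continuity, the bracket vanishes whenever $x\in\operatorname{supp}(1-p)$, $y\in\operatorname{supp}p$ and $x\neq y$.

Suppose that $y<x<y'$ with $y,y'\in\operatorname{supp}p$ and $x\in\operatorname{supp}(1-p)$. The bound on $\int_Ip$ provides a point $x'>y'$ in $\operatorname{supp}(1-p)$. Then
\[
\lambda\Phi_1(x)\Phi_2(y)\ne0,\qquad \lambda\Phi_1(x')\Phi_2(y')\neq0,\qquad \lambda\Phi_1(x)\Phi_2(y')=0,
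\]
which is absurd. Hence $p$ is the indicator function of an interval. By the same bound this interval is finite, say $[r-L,r]$.

We can now solve \eqref{laxx}. Boundedness at $-\infty$ forces, up to a constant factor,
\[
\Phi=\big(0,\ e^{x/2}\big)\ \text{ for }x\le r-L,\qquad \Phi=\big(e^{x/2}-e^{r-L-x/2},\ e^{x/2}\big)\ \text{ on }[r-L,r].
\]
For $x\ge r$, $\Phi_1$ is a multiple of $e^{-x/2}$ and $\Phi_2-z\Phi_1$ is a multiple of $e^{x/2}$. So boundedness at $+\infty$ means $w_j=1-e^{-L}$. Also $|\Phi_1|$ has its only maximum at $r$, whence $r=0$. The limit $p$ is thus independent of the sequence $t_n$. Finally, for functions with values in $[0,1]$, weak-$*$ convergence to an indicator function implies convergence in $L^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-res}]
Put $x_j=r_j-L_j/2$, and note that $c_j=c(L_j)$. The $L_j$ are distinct by Lemma \ref{lem-spec}. The estimate for $x_j$ is \eqref{loc}, and (i) is Lemma \ref{lem-profile}.

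Taking logarithms in \eqref{trace} and using \eqref{energyL}, we get
\[
\|u\|_{H^1}^2=\sum_j(L_j-w_j)=\sum_j\|\varphi_{L_j}\|_{H^1}^2,\qquad \int m\,dx=\sum_jL_j .
\]
By (i),
\[
\big\langle u(t),\varphi_{L_j}(\cdot-x_j(t))\big\rangle_{H^1}=\int m(t,x+x_j(t))\,\varphi_{L_j}(x)\,dx\longrightarrow\|\varphi_{L_j}\|_{H^1}^2 .
\]
Different waves separate and become orthogonal. Expanding the square proves (ii).

Now let $m_0\in L^1$. From (i), $0\le m\le1$ and $\int m=\sum_kL_k$, it follows that
\begin{equation}\label{L1}
\Big\|m(t)-\sum_{k\le N}\mathbf 1_{L_k}(\cdot-x_k(t))\Big\|_{L^1}\longrightarrow\sum_{k>N}L_k .
\end{equation}
To prove (iii), it remains to show that $r_j(t)-c_jt$ converges.

Fix $j$, put $z=1/w_j$, and let $U_0$ be the matrix $U$ with $m=0$. The matrices $e^{x(U_0-1/2)}$ and $e^{-x(U_0+1/2)}$ are bounded for $x\ge0$. As $x\to\infty$ they converge, respectively, to the projections
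\[
Y\mapsto(Y_2-zY_1)\,(0,1),\qquad Y\mapsto Y_1\,(1,z).
\]
Since $U-U_0=O(m)$, the usual Volterra equations yield solutions $e^{x/2}Y^-$ and $e^{-x/2}Y^+$ of \eqref{laxx} with $Y^-(-\infty)=(0,1)$ and $Y^+(+\infty)=(1,z)$. By Gronwall's inequality, the maps $m\mapsto Y^\pm$ are bounded and Lipschitz from bounded sets of $L^1$ into $L^\infty$.

Suppose that $Y^-$ enters a plateau of length $L_k$ from the left with the value $(0,1)$. It leaves with the value $(w_k,1)$, and a long gap with $m=0$ turns this into nearly $(1-zw_k)(0,1)$. Likewise, if $Y^+$ enters from the right with the value $(1,z)$, it leaves with first component $1-zw_k$. A long gap turns it into nearly $(1-zw_k)(1,z)$. For large $t$, the plateaus with $j<k\le N$ lie to the left of the $j$-th one, those with $k<j$ lie to its right, and all the gaps tend to infinity. Using \eqref{L1}, and letting first $t\to\infty$ and then $N\to\infty$, we conclude that
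\begin{equation}\label{prod}
Y_1^-(t,r_j(t))\to w_j\prod_{k>j}\Big(1-\frac{w_k}{w_j}\Big),\qquad Y_1^+(t,r_j(t))\to\prod_{k<j}\Big(1-\frac{w_k}{w_j}\Big).
\end{equation}
Both limits are nonzero, since the $w_k$ are distinct and summable.

Let $\Psi$ be the joint solution with $\Psi(0)=\Psi^j(0)$. It decays at both ends, so
\[
\Psi=\beta_-(t)e^{x/2}Y^-=\beta_+(t)e^{-x/2}Y^+ .
\]
Integrate \eqref{line} from $(0,x)$ to $(t,x+c_jt)$ and let $x\to\pm\infty$. Since $u+m\to0$ uniformly on compact time intervals, we get $|\beta_\pm(t)|=|\beta_\pm(0)|e^{\pm c_jt/2}$. Comparing the first components at $x=r_j(t)$ gives
\[
e^{r_j(t)-c_jt}=\left|\frac{\beta_+(0)\,Y_1^+(t,r_j(t))}{\beta_-(0)\,Y_1^-(t,r_j(t))}\right| .
\]
By \eqref{prod}, the right-hand side has a finite positive limit. This completes the proof of Theorem \ref{thm-res}.
\end{proof}

\begin{cor}
Let $\gamma=0$, $k_1k_2\ne0$ and $s>5/2$. Every nonzero $H^s$ solution of \eqref{eq} either blows up in finite time or satisfies $\|u(t)\|_{H^s}\to\infty$ as $t\to\infty$.
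\end{cor}

\begin{proof}
If $\|u(t_n)\|_{H^s}$ were bounded for some sequence $t_n\to\infty$, the functions $m(t_n,\cdot)$ would be uniformly equicontinuous. This contradicts Theorem \ref{thm-res}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bss} R. Beals, D. H. Sattinger and J. Szmigielski, Multipeakons and the classical moment problem, \emph{Adv. Math.} 154 (2000), 229--257.

\bibitem{ch} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{cs} X. Chang and J. Szmigielski, Lax integrability and the peakon problem for the modified Camassa-Holm equation, \emph{Comm. Math. Phys.} 358 (2018), 295--341.

\bibitem{cglq} R. M. Chen, F. Guo, Y. Liu and C. Qu, Analysis on the blow-up of solutions to a class of integrable peakon equations, \emph{J. Funct. Anal.} 270 (2016), 2343--2374.

\bibitem{clqz} R. M. Chen, Y. Liu, C. Qu and S. Zhang, Oscillation-induced blow-up to the modified Camassa-Holm equation with linear dispersion, \emph{Adv. Math.} 272 (2015), 225--251.

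\bibitem{ce} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

\bibitem{cm} A. Constantin and H. P. McKean, A shallow water equation on the circle, \emph{Comm. Pure Appl. Math.} 52 (1999), 949--982.

\bibitem{et} J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa-Holm equation, \emph{Adv. Math.} 235 (2013), 469--495.

\bibitem{fok} A. S. Fokas, On a class of physically important integrable equations, \emph{Physica D} 87 (1995), 145--150.

\bibitem{fglq} Y. Fu, G. Gui, Y. Liu and C. Qu, On the Cauchy problem for the integrable modified Camassa-Holm equation with cubic nonlinearity, \emph{J. Differential Equations} 255 (2013), 1905--1938.

\bibitem{fuc} B. Fuchssteiner, Some tricks from the symmetry-toolbox for nonlinear equations: generalizations of the Camassa-Holm equation, \emph{Physica D} 95 (1996), 229--243.

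\bibitem{gl} Y. Gao and J.-G. Liu, The modified Camassa-Holm equation in Lagrangian coordinates, \emph{Discrete Contin. Dyn. Syst. Ser. B} 23 (2018), 2545--2592.

\bibitem{gloq} G. Gui, Y. Liu, P. J. Olver and C. Qu, Wave-breaking and peakons for a modified Camassa-Holm equation, \emph{Comm. Math. Phys.} 319 (2013), 731--759.

\bibitem{kloq} J. Kang, X. Liu, P. J. Olver and C. Qu, Liouville correspondence between the modified KdV hierarchy and its dual integrable hierarchy, \emph{J. Nonlinear Sci.} 26 (2016), 141--170.

\bibitem{lly} S. Liu, Z. Luo and Z. Yin, A momentum criterion for wave breaking in the Camassa-Holm equation with linear dispersion, arXiv:2611.41245.

\bibitem{lloq} X. Liu, Y. Liu, P. J. Olver and C. Qu, Orbital stability of peakons for a generalization of the modified Camassa-Holm equation, \emph{Nonlinearity} 27 (2014), 2297--2319.

\bibitem{lqy} X. Liu, Z. Qiao and Z. Yin, On the Cauchy problem for a generalized Camassa-Holm equation with both quadratic and cubic nonlinearity, \emph{Commun. Pure Appl. Anal.} 13 (2014), 1283--1304; arXiv:1304.2577.

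\bibitem{lyy1} Z. Luo, W. Ye and Z. Yin, A complete characterization of wave breaking for the Camassa-Holm equation, arXiv:2612.09972.

\bibitem{lyy2} Z. Luo, W. Ye and Z. Yin, A sharp criterion for finite-time blow-up and global existence in the Degasperis-Procesi equation, arXiv:2611.39877.

\bibitem{mat} Y. Matsuno, Smooth and singular multisoliton solutions of a modified Camassa-Holm equation with cubic nonlinearity and linear dispersion, \emph{J. Phys. A} 47 (2014), 125203.

\bibitem{mck} H. P. McKean, Breakdown of the Camassa-Holm equation, \emph{Comm. Pure Appl. Math.} 57 (2004), 416--418.

\bibitem{or} P. J. Olver and P. Rosenau, Tri-Hamiltonian duality between solitons and solitary-wave solutions having compact support, \emph{Phys. Rev. E} 53 (1996), 1900--1906.

\bibitem{qia} Z. Qiao, A new integrable equation with cuspons and W/M-shape-peaks solitons, \emph{J. Math. Phys.} 47 (2006), 112701.

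\bibitem{qfl} C. Qu, Y. Fu and Y. Liu, Blow-up solutions and peakons to a generalized $\mu$-Camassa-Holm integrable equation, \emph{Comm. Math. Phys.} 331 (2014), 375--416; arXiv:1305.5642.

\bibitem{sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., Providence, 2005.

\bibitem{xql} B. Xia, Z. Qiao and J. Li, An integrable system with peakon, complex peakon, weak kink, and kink-peakon interactional solutions, \emph{Commun. Nonlinear Sci. Numer. Simul.} 63 (2018), 292--306.

\bibitem{nov} A characterization of wave breaking for the Novikov equation on the real line in terms of the initial momentum, preprint, arXiv:2612.12294.

\end{thebibliography}

\end{document}
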